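# Two parabolas over $\mathbb F_3$: a short proof that $b_4(2)=19$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of $K_{18,18}$, but not those of $K_{19,19}$, can be coloured with four colours without a monochromatic 4-cycle. The known colourings of $K_{18,18}$ are tables found by SAT solvers. We define a colouring using the two axes and the parabolas $y=x^2+1$ and $x=y^2+1$ of the plane over $\mathbb F_3$, and verify it in a few lines. We also give a short proof of the related exact Zarankiewicz numbers.

## 1. Introduction

Let $b_k(2)$ be the least $n$ such that every $k$-colouring of the edges of $K_{n,n}$ contains a monochromatic $C_4$. Let $z(n)$ be the maximum number of edges in a $C_4$-free subgraph of $K_{n,n}$. We call the vertices of the two sides *rows* and *columns*. A bipartite graph is $C_4$-free exactly when any two rows have at most one common neighbour.

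The main result of Dybizbański, Dzido and Radziszowski [3] is the following.

**Theorem 1.** $b_4(2)=19$.

**Previous proofs.** The upper bound is a standard count (see [5, 7]). The difficulty is to colour $K_{18,18}$. Even the existence of a colouring of $K_{17,17}$ was a prize problem, posed by Gasarch in 2009 and open until 2012.

- Steinbach and Posthoff [11] found the first colouring of $K_{18,18}$ by SAT solving, after requiring the four colour classes to be rotations of one another.
- Dybizbański, Dzido and Radziszowski [3] independently found colourings by placing two colours heuristically and completing the other two with a SAT solver.
- Liu, Chew and Heule [9] found a further colouring by SAT solving with imposed shift patterns.

In each case the certificate is an $18\times18$ table, whose validity is a statement about 153 pairs of rows in each of four colours. I know of no earlier proof that avoids a computer-found table.

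**What is new.** Section 2 proves Theorem 1 with a colouring given by a formula. Its four colour classes are visibly isomorphic, and one of them is shown to be $C_4$-free by intersecting lines and parabolas. The proof uses no table, computation or quoted result. The novelty is the construction and its proof. I do not claim that the colouring is inequivalent to all those found by computer.

Section 3, which is not needed for Theorem 1, gives a compact proof of the other principal result of [3], the values of $z(k^2+k+1-h)$ for $0\le h\le3$. It streamlines the known counting method.

**Borrowed ideas.** The block shape of our colour classes was suggested by the description in [3, §4] of the extremal graph for $z(18)$. Obtaining all colours from one by symmetry is the idea of [11], and translation symmetry is used in [9]. Building a graph from an array of subsets of a group is Bose's method of differences [1]. The use of a parabola to avoid repeated differences goes back to Erdős and Turán [4].

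## 2. Proof of Theorem 1

### A colouring of $K_{18,18}$

In the plane $V=\mathbb F_3^2$, put

$$O=\{(0,0)\},\qquad X=\{(\pm1,0)\},\qquad Y=\{(0,\pm1)\},$$

$$P=\{(x,y):y=x^2+1\},\qquad Q=\{(x,y):x=y^2+1\}.$$

Since $x^2+1$ never vanishes in $\mathbb F_3$, the values $\pm(x^2+1)$ are the two nonzero elements of $\mathbb F_3$. So $P$ and $-P$ partition the points off the $x$-axis. Likewise $Q$ and $-Q$ partition the points off the $y$-axis. Thus

$$V=O\sqcup X\sqcup P\sqcup(-P)=O\sqcup Y\sqcup Q\sqcup(-Q).\tag{1}$$

Take two copies of $V$ as rows (*upper* and *lower*) and two copies as columns (*left* and *right*). A $2\times2$ array of subsets of $V$ defines a subgraph of $K_{18,18}$: join row $u$ of the $i$th copy to column $v$ of the $j$th copy when $v-u$ belongs to the $(i,j)$ entry. Our colour classes are the graphs of the four arrays

$$
A_1=\begin{pmatrix}Y&P\\-P&O\end{pmatrix},\quad
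A_2=\begin{pmatrix}O&-P\\P&Y\end{pmatrix},\quad
A_3=\begin{pmatrix}Q&X\\O&-Q\end{pmatrix},\quad
A_4=\begin{pmatrix}-Q&O\\X&Q\end{pmatrix}.
$$

**Every edge gets exactly one colour.** In each position, the entries of the four arrays form one of the partitions (1).

**The four graphs are isomorphic.** Swapping both the rows and the columns of $A_1$ gives $A_2$. Interchanging the coordinates $x,y$ in $A_1$ and then swapping its columns gives $A_3$. Swapping its rows instead gives $A_4$. All these operations merely relabel vertices.

**The graph of $A_1$ has no $C_4$.** The upper row $u$ has neighbours $u+Y$ on the left and $u+P$ on the right. The lower row $w$ has neighbours $w-P$ on the left and the single point $w$ on the right. Note that $u+Y$ is the vertical line through $u$, with $u$ removed.

The translate $(a,b)+P$ has equation $y=(x-a)^2+1+b$. Subtracting two such equations shows that distinct translates are disjoint if they have the same $a$, and meet in exactly one point otherwise. The same holds for translates of $-P$. Now consider two distinct rows.

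- *Two upper rows $u,u'$.* If they lie on one vertical line, they share only the third point of that line on the left, and nothing on the right. Otherwise they share nothing on the left and one point on the right.
- *Two lower rows.* They share at most one point on the left and nothing on the right.
- *An upper row $u$ and a lower row $w$.* The parabola $w-P$ meets the vertical line through $u$ in exactly one point $q$. The only possible common neighbour on the left is $q$, and this requires $q\ne u$. The only possible one on the right is $w$, and this requires $w\in u+P$, that is, $u\in w-P$, so $q=u$.

In every case there is at most one common neighbour. Hence $b_4(2)>18$.

### No colouring of $K_{19,19}$

In a 4-colouring of $K_{19,19}$, some colour has at least $\lceil361/4\rceil=91$ edges. Let $d_c$ be the degree of column $c$ in that colour. If the colour has no $C_4$, counting ordered pairs of rows gives $\sum_c d_c(d_c-1)\le19\cdot18=342$. Since the $d_c$ are integers,

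$$0\le\sum_c(d_c-4)(d_c-5)=\sum_c d_c(d_c-1)-8\sum_c d_c+380\le342-728+380<0.$$

This contradiction proves Theorem 1. $\qquad\blacksquare$

## 3. The Zarankiewicz numbers

The next statement comprises Theorems 3 and 4 of [3]. More general results were obtained independently by Damásdi, Héger and Szőnyi [2]. The upper bound in [3] is proved by three parallel seven-step calculations, with two values quoted from [6]. Here one equality argument handles all $h$, and no values are quoted.

For $0\le h\le3$, put $n=k^2+k+1-h$ and define $t$ as follows.

| $h$ | $t$ | $kn+t$ |
|---|---|---|
| 0 | $k^2+k+1$ | $k^3+2k^2+2k+1$ |
| 1 | $k^2$ | $k^3+2k^2$ |
| 2 | $k(k-1)$ | $k^3+2k^2-2k$ |
| 3 | $(k-1)^2$ | $k^3+2k^2-4k+1$ |

**Theorem 2.** *For every integer $k\ge1$ and $0\le h\le 3$, we have $z(n)\le kn+t$. Equality holds if $k$ is a prime power or $k=1$.*

**Proof.** Consider any $m$ rows of a $C_4$-free subgraph of $K_{n,n}$. Suppose they send $E$ edges in total, $d_c$ of them to column $c$. The count used above gives, for every integer $p$,

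$$0\le\sum_c(d_c-p)(d_c-p-1)\le m(m-1)-2pE+p(p+1)n.\tag{2}$$

This is the Kővári–Sós–Turán count [8] in Roman's form [10].

*Upper bound.* First assume $k\ge2$, and $k\ge4$ if $h=3$. Put $p=k+1-h\ge1$. Then

$$t(t-1)+p(p+1)n=2p(k+1)t\qquad\text{and}\qquad t<p(k+1).\tag{3}$$

Indeed, after division by $t$ the identity reads, for $h=0,1,2,3$,

$$
\begin{aligned}
k(k+1)+(k+1)(k+2)&=2(k+1)^2,\\
(k^2-1)+(k+1)^2&=2k(k+1),\\
(k^2-k-1)+(k^2+k-1)&=2(k-1)(k+1),\\
k(k-2)+(k-2)(k+2)&=2(k-2)(k+1),
\end{aligned}
$$

and $p(k+1)-t$ equals $k,\ k,\ k-1,\ k-3$ respectively.

Apply (2) to a set $T$ of $t$ rows of largest degree. By (3), the right side of (2) is $2p\big((k+1)t-E\big)$. So $E\le(k+1)t$, and equality forces $d_c\in\{p,p+1\}$ for every column $c$.

Suppose a row $r\notin T$ has degree at least $k+1$. Then so does every row of $T$, and equality holds. There are then at least $p(k+1)>t$ paths of length two from $r$ to $T$. Two of them have the same end and form a $C_4$, which is impossible. So every row outside $T$ has degree at most $k$, and the graph has at most $(k+1)t+k(n-t)=kn+t$ edges.

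*The remaining small cases.*

- For $k=1$, the values $z(0)=0$, $z(1)=1$ and $z(2)=3$ are immediate. Inequality (2) with $m=n=3$ and $p=2$ gives $z(3)\le6$, which the hexagon attains.
- For $(k,h)=(2,3)$, inequality (2) with $m=n=4$ and $p=2$ gives $z(4)\le9$.
- For $(k,h)=(3,3)$ we need $z(10)\le34$. Run the argument above with $(t,p)$ replaced by $(5,2)$, which satisfies (3). It gives $E\le20$ and degree at most 3 for the other five rows. If $E\le19$ we are done. If $E=20$, then every $d_c\ge2$, so the path count bounds each other degree by $5/2$, and there are at most 30 edges.

*Lower bound (as in [3]).* Let $k$ be a prime power. In the projective plane over $\mathbb F_k$, take three nonconcurrent lines $\ell_1,\ell_2,\ell_3$ and put $a_i=\ell_i\cap\ell_{i+1}$, with indices modulo 3. Delete $\ell_1,\dots,\ell_h$ and $a_1,\dots,a_h$ from the point–line incidence graph, which is $C_4$-free and $(k+1)$-regular.

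For $h=0,1,2,3$, the deleted lines cover $0,\ k+1,\ 2k+1,\ 3k$ points respectively, including all deleted points. So exactly $t$ remaining points keep degree $k+1$. Every other remaining point lies on exactly one deleted line and has degree $k$. This leaves $kn+t$ edges. $\qquad\blacksquare$

**Remark.** For completeness, we recall how [3] obtains its two general bounds on $b_k(2)$.

- For $h=3$ we have $n^2-k(kn+t)=(k-1)(k-4)$. So Theorem 2 gives $b_k(2)\le k^2+k-2$ for $k\ge5$.
- For a prime power $k$, index rows and columns by $\mathbb F_k^2$, and give the edge from $(a,b)$ to $(x,y)$ the colour $ax-b-y$. In each colour the neighbourhoods of the rows are distinct lines, so $b_k(2)\ge k^2+1$.

## References

1. R. C. Bose, On the construction of balanced incomplete block designs, *Ann. Eugenics* 9 (1939), 353–399.
2. G. Damásdi, T. Héger and T. Szőnyi, The Zarankiewicz problem, cages, and geometries, *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* 56 (2013), 3–37.
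3. J. Dybizbański, T. Dzido and S. Radziszowski, On some Zarankiewicz numbers and bipartite Ramsey numbers for quadrilateral, arXiv:1303.5475.
4. P. Erdős and P. Turán, On a problem of Sidon in additive number theory, and on some related problems, *J. London Math. Soc.* 16 (1941), 212–215.
5. S. Fenner, W. Gasarch, C. Glover and S. Purewal, Rectangle free coloring of grids, arXiv:1005.3750.
6. W. Goddard, M. A. Henning and O. R. Oellermann, Bipartite Ramsey numbers and Zarankiewicz numbers, *Discrete Math.* 219 (2000), 85–95.
7. J. H. Hattingh and M. A. Henning, Bipartite Ramsey theory, *Utilitas Math.* 53 (1998), 217–230.
8. T. Kővári, V. T. Sós and P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954), 50–57.
9. Z. Liu, L. Chew and M. J. H. Heule, Avoiding monochromatic rectangles using shift patterns, arXiv:2012.12582.
10. S. Roman, A problem of Zarankiewicz, *J. Combin. Theory Ser. A* 18 (1975), 187–198.
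11. B. Steinbach and C. Posthoff, Extremely complex 4-colored rectangle-free grids: solution of open multiple-valued problems, *Proc. IEEE 42nd International Symposium on Multiple-Valued Logic* (2012), 37–44.
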